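\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\title{The independence ratio of triangle-free graphs\\ with no $K_t$ minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that every $n$-vertex triangle-free graph with no $K_t$ minor has an independent set of size $\Omega(n(\log t)^{1/3}/t^{2/3})$, and that this is best possible up to the constant factor. The previous bounds were $n/t^{25/26+o(1)}$, by Dvo\v{r}\'ak and Yepremyan, and $n/t^{9/10+o(1)}$, by Buci\'c, Fox and Sudakov. For $K_s$-free graphs we show that the optimal exponent of $t$ is $1-1/(2s-3)$. Both results come from a decomposition of arbitrary $K_t$-minor-free graphs: after deleting a small constant fraction of the vertices, every component has $O(t^2\log t)$ edges.
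\end{abstract}

\section{Introduction}

For $s,t\ge3$, let $f_s(t)$ be the supremum of $|G|/\alpha(G)$ over all nonempty graphs $G$ with no $K_s$ subgraph and no $K_t$ minor. Here $|G|$ is the number of vertices and $\alpha(G)$ is the independence number. The theorem of Duchet and Meyniel~\cite{DM} gives $f_s(t)\le 2t$.

\paragraph{Previous results.}
Answering a question of Norin, Dvo\v{r}\'ak and Yepremyan~\cite{DY} proved that $f_3(t)\le t^{1-\varepsilon}$ for every fixed $\varepsilon<1/26$ and all large $t$. They noted that a construction of Erd\H{o}s gives $f_3(t)=\Omega(t^{2/3}/\log t)$. For $s\ge4$, they asked whether $f_s(t)\le t^{1-\varepsilon}$ holds for every $\varepsilon<1/s$ and all large $t$ \cite[Question~2]{DY}. The best upper bound we know of is due to Buci\'c, Fox and Sudakov~\cite{BFS}:
\[
f_s(t)\le t^{1-\frac1{10(s-2)}+o(1)},\qquad\text{in particular}\qquad f_3(t)\le t^{9/10+o(1)}.
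\]

\paragraph{New results.}
We determine $f_3(t)$ up to a constant factor, improving both the upper and the lower bound.

\begin{theorem}\label{thm:main}
As $t\to\infty$,
\[
f_3(t)=\Theta\left(\frac{t^{2/3}}{(\log t)^{1/3}}\right).
\]
\end{theorem}

Thus the theorem of Dvo\v{r}\'ak and Yepremyan holds for every $\varepsilon\le1/3$, including the endpoint. We also determine the exponent for every larger clique.

\begin{theorem}\label{thm:Ks}
For every fixed $s\ge4$ there is a constant $C_s$ such that, as $t\to\infty$,
\[
t^{1-\frac1{2s-3}-o(1)}\le f_s(t)\le C_s\,t^{1-\frac1{2s-3}}.
\]
\end{theorem}

The lower bound here is a short consequence of recent bounds on Ramsey numbers \cite{Bradac,MV}. Theorem~\ref{thm:Ks} answers \cite[Question~2]{DY} negatively: the threshold is $1/(2s-3)$ rather than $1/s$.

The upper bounds come from a decomposition that needs no forbidden subgraph.

\begin{theorem}\label{thm:frag}
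There is an absolute constant $C$ such that the following holds for all $t\ge3$ and $0<\varepsilon\le1/2$. From every $K_t$-minor-free graph $G$ one can delete at most $\varepsilon|G|$ vertices so that every remaining component has at most $\varepsilon^{-C}t^2\log t$ edges.
\end{theorem}

For comparison, the optimal separator theorem of Conroy, Le and Spalding-Jamieson~\cite{CLS} gives components with $O_\varepsilon(t^2)$ \emph{vertices}. We use their theorem only for the very sparse case of Theorem~\ref{thm:frag}. Theorems~\ref{thm:main} and~\ref{thm:Ks} are deduced from a slightly weaker decomposition, Proposition~\ref{prop:weak}, which does not depend on it.

\paragraph{Method and related work.}
The main step is Proposition~\ref{prop:exp}. It finds a minor of average degree about $\sqrt{n\Delta}$ in an $n$-vertex \emph{vertex} expander whose average degree is comparable to its maximum degree $\Delta$. Bounds of this kind were proved under the stronger hypothesis of edge expansion $\Omega(\Delta)$ by Krivelevich and Nenadov~\cite{KN}, Li, Xu and Zhou~\cite{LXZ}, and Wang and Yang~\cite{WY}. We need vertex expansion because the components in Theorem~\ref{thm:frag} must be separated by deleting vertices only.

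We build branch sets one at a time, as in \cite{PRS,KS,KN}. In place of random walks we use a greedy construction that keeps a quadratic form small (Lemmas~\ref{lem:block} and~\ref{lem:energy}). At the end we attach reserved vertices to random neighbouring branch sets, an idea used in \cite{KO,DY,BFS}.

\paragraph{Notation and quoted results.}
Graphs are finite and simple, and logarithms are natural unless a base is shown. We write $e(G)$ for the number of edges, and $N(S)$ for the set of all vertices with a neighbour in $S$; this set may meet $S$. For a matrix $w$, we write $\|w\|=(\sum_{u,v}w(u,v)^2)^{1/2}$. Sums over pairs are over ordered pairs.

We use Tur\'an's bound $\alpha(G)\ge |G|/(d+1)$ for graphs of average degree $d$, the Erd\H{o}s--Szekeres bound $R(s,a)\le a^{s-1}$, and the following results.

\begin{enumerate}
\item[(A)] \cite{Kostochka,Thomason} Every $K_t$-minor-free graph has average degree $O(t\sqrt{\log t})$.
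\item[(B)] Every $n$-vertex $K_t$-minor-free graph has a set of at most $b\sqrt n$ vertices whose deletion leaves components with at most $3n/4$ vertices. This holds with $b=t^{3/2}$ by \cite{AST}, and with $b=16t$ by \cite{CLS}.
\item[(C)] \cite{AKS} Every triangle-free graph $G$ of average degree $d\ge2$ has $\alpha(G)=\Omega(|G|\log d/d)$. For fixed $s\ge3$, we have $R(s,a)=O(a^{s-1}/(\log a)^{s-2})$.
\item[(D)] \cite[Theorem~4, with host graph $K_n$]{GW} There is $\beta>0$ such that, for every sufficiently large constant $C$ and all large $n$, some $n$-vertex triangle-free graph has the following property. With $p=\sqrt{\beta(\log n)/n}$ and $a=\lceil C\sqrt{n\log n}\rceil$, any two disjoint sets of $a$ vertices are joined by at least $pa^2/2$ and at most $3pa^2/2$ edges.
\item[(E)] \cite{Bradac} For fixed $s\ge4$, we have $R(s,a)\ge a^{s-1-o(1)}$. The case $s=4$ is due to Mattheus and Verstraete~\cite{MV}.
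\end{enumerate}

\section{Dense minors in vertex expanders}

Call a graph $H$ a \emph{$k$-expander} if every partition $V(H)=A\cup S\cup B$ with no edge between $A$ and $B$ satisfies $|S|\ge\min\{|A|,|B|\}/k$. Parts may be empty.

\begin{proposition}\label{prop:exp}
There is an absolute constant $k_0$ such that the following holds for every real $k\ge k_0$. Let $H$ be a $k$-expander with $n\ge2$ vertices, maximum degree $\Delta\ge k^{60}\log n$, and at least $n\Delta/k$ edges. Then $H$ has a minor of average degree at least $k^{-214}\sqrt{n\Delta}$.
\end{proposition}

We have not optimised the exponents. What matters is that the loss is polynomial in $k$ and independent of $n$.

Throughout this section $H$ is as in the proposition, $V=V(H)$, and $k$ is sufficiently large. Since $n>\Delta$, we have $\log n\ge1$ and $\Delta\ge k^{60}$. Put $\eta=k^{-13}$. If $\Delta>\eta n$, then $H$ itself has average degree at least $2\Delta/k\ge k^{-8}\sqrt{n\Delta}$. So we assume $\Delta\le\eta n$, and set
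\[
\ell=\lceil k^2\rceil,\qquad L=\lfloor\log_8(\eta n/\Delta)\rfloor,\qquad h=\lfloor\sqrt{n/\Delta}\rfloor .
\]
As $n/\Delta<(h+1)^2\le4^h$, we have
\begin{equation}\label{eq:L}
1\le L+1\le\log_8(n/\Delta)\le\min\{h,\Delta\}.
\end{equation}
Call a vertex \emph{heavy} if its degree is at least $\Delta/k$. The degree sum is at least $2n\Delta/k$, so at least $n/k$ vertices are heavy.

In the next three lemmas, $X\subseteq V$ is any set with $|X|\le n/k^{15}$. Distances are measured in $H-X$, while degrees and neighbourhoods refer to $H$.

\begin{lemma}\label{lem:dist}
If $P,Q\subseteq V\setminus X$ and $|P|,|Q|\ge\eta n$, then $\dist(P,Q)\le\ell$.
\end{lemma}

\begin{proof}
Suppose not. Repeat the following step $\ell$ times: add to the smaller of the two sets all its neighbours outside $X$. Before each step the two sets are disjoint and there is no edge between them. By expansion, the smaller set $P'$ therefore satisfies $|N(P')\setminus P'|\ge|P'|/k$. Also $|X|\le|P'|/(2k)$. So each step multiplies the product of the two sizes by at least $1+1/(2k)$. It follows that $(1+1/(2k))^\ell\le\eta^{-2}=k^{26}$, which is false for large $k$.
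\end{proof}

The next lemma finds a sequence of heavy vertices that takes short steps and avoids prescribed sets of exponentially growing size.

\begin{lemma}\label{lem:block}
Let $U\subseteq V\setminus X$ be a set of at least $n/k^2$ heavy vertices. For each $u\in U$ and each integer $r\ge1$, let $F_r(u)\subseteq V$ have size at most $4^r\Delta$. Then there are $y_0,\dots,y_L\in U$, not necessarily distinct, such that
\begin{enumerate}
\item[(i)] $\dist(y_{j-1},y_j)\le\ell+1$ for $1\le j\le L$;
\item[(ii)] $y_j\notin F_{j-i}(y_i)$ for $0\le i<j\le L$;
\item[(iii)] at least $\eta n$ vertices are within distance $(L+1)(\ell+1)$ of $y_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\delta=\Delta/k^4$. We first find a nonempty set $U'\subseteq U$ and a set $W\subseteq V\setminus X$, possibly overlapping, such that
\begin{enumerate}
\item[(a)] every vertex of $U'$ has at least $\delta$ neighbours in $W$;
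\item[(b)] for every $S\subseteq W$ with $|S|\le\eta n$, at least $k^9|S|$ vertices of $U'$ are within distance $\ell$ of $S$.
\end{enumerate}
Start with $U'=U$ and $W=V\setminus X$, and apply the following operations one at a time. If a vertex violates (a), remove it from $U'$. If a set $S$ violates (b), remove $S$ from $W$, and remove from $U'$ all vertices within distance $\ell$ of $S$. Let $D$ be the set of vertices removed from $W$ so far. Stop as soon as both (a) and (b) hold, or $|D|\ge\eta n$.

At the end, $|D|\le2\eta n$, and no vertex of $U'$ is within distance $\ell$ of $D$. Count the adjacent pairs in $U'\times W$. Initially there are at least $n\Delta/k^3-|X|\Delta$. Operations of the first kind destroy at most $n\delta$ pairs in total, and those of the second kind at most $(1+k^9)|D|\Delta$. So at least
\[
n\Delta\left(k^{-3}-k^{-15}-k^{-4}-2(1+k^9)k^{-13}\right)\ge\frac{n\Delta}{2k^3}
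\]
pairs remain. Hence $|U'|\ge n/(2k^3)\ge\eta n$. Lemma~\ref{lem:dist} now forces $|D|<\eta n$, so (a) and (b) hold.

Next we construct sets $R_0,\dots,R_L\subseteq U'$ such that, for each $j$,
\begin{itemize}
\item $|R_j|=8^j$ and $|N(R_j)\cap W|\ge8^j\delta/2$;
\item if $j\ge1$, every vertex of $R_j$ is within distance $\ell+1$ of $R_{j-1}$;
\item $R_j\cap F_{j-i}(u)=\emptyset$ whenever $i<j$ and $u\in R_i$.
\end{itemize}
Once $R_j$ is constructed, we can apply (b) to $N(R_j)\cap W$, because this set has size at most $8^L\Delta\le\eta n$. This shows that
\begin{equation}\label{eq:grow}
\text{at least $8^jk^5\Delta/2$ vertices of $U'$ are within distance $\ell+1$ of $R_j$.}
\end{equation}

Let $R_0$ consist of any one vertex of $U'$. Suppose that $R_0,\dots,R_{j-1}$ are constructed, where $1\le j\le L$. Let $Y$ be the set of vertices of $U'$ that are within distance $\ell+1$ of $R_{j-1}$ and lie in no $F_{j-i}(u)$ with $i<j$ and $u\in R_i$. By \eqref{eq:grow},
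\[
|Y|\ge\frac{8^{j-1}k^5\Delta}{2}-\sum_{i<j}8^i4^{j-i}\Delta\ge8^j\Delta\left(\frac{k^5}{16}-1\right)>2\cdot8^jk^4\Delta .
\]
Choose the vertices of $R_j$ from $Y$ one at a time. If the set $R$ chosen so far has fewer than $8^j$ vertices, then $|N(R)|\le8^j\Delta$. So at most $8^j\Delta^2/(\delta/2)=2\cdot8^jk^4\Delta$ vertices have more than $\delta/2$ neighbours in $N(R)$. By (a), some vertex of $Y$ therefore has at least $\delta/2$ neighbours in $W\setminus N(R)$. This vertex is not in $R$, and we add it. After $8^j$ steps we have the required set $R_j$.

Finally, take any $y_L\in R_L$. For $j=L,\dots,1$, choose $y_{j-1}\in R_{j-1}$ within distance $\ell+1$ of $y_j$. Then (i) and (ii) hold. Since $R_0=\{y_0\}$, every vertex of $R_L$ is within distance $L(\ell+1)$ of $y_0$. As $8^L\Delta\ge\eta n/8$, property (iii) follows from \eqref{eq:grow} with $j=L$.
\end{proof}

We now join several such sequences. Each has $L+1$ terms and can be joined to the next by a path of length $O(\ell(L+1))$, so the cost per term depends only on $k$.

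\begin{lemma}\label{lem:energy}
Let $w,w'$ be symmetric $V\times V$ matrices with nonnegative entries. Suppose that $w(u,v)\le w'(u,v)+1/\Delta$ for all $u,v$, and that
\[
\tr w\le n,\qquad\sum_{u,v}w(u,v)\le\frac{n^2}{h},\qquad\|w'\|^2\le n\Delta .
\]
Then there are a connected set $B\subseteq V\setminus X$ with $|B|\le k^3h$, and heavy vertices $x_1,\dots,x_h\in B$, not necessarily distinct, such that
\[
\sum_{a,b=1}^h w(x_a,x_b)\le3k^4h .
\]
\end{lemma}

\begin{proof}
Call a vertex $u$ \emph{good} if it is heavy, lies outside $X$, and satisfies
\[
w(u,u)\le k^2,\qquad\sum_v w(u,v)\le\frac{k^2n}{h},\qquad\sum_v w'(u,v)^2\le k^2\Delta .
\]
Each of these three inequalities fails for at most $n/k^2$ vertices, so at least $n/k-4n/k^2$ vertices are good. For good $u$, let $F_r(u)=\{v:w'(u,v)>k2^{-r}\}$. The third inequality gives $|F_r(u)|\le4^r\Delta$.

We build a sequence of good vertices in blocks of length $L+1$. Suppose that $x_1,\dots,x_p$ have been chosen, where $0\le p<h$. Since $\sum_v\sum_{a\le p}w(x_a,v)\le k^2n$, at most $n/k^2$ vertices $v$ have $\sum_{a\le p}w(x_a,v)>k^4$. Hence the set
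\[
U=\Bigl\{v\text{ good}:\sum_{a\le p}w(x_a,v)\le k^4\Bigr\}
\]
has size at least $n/k-5n/k^2\ge n/k^2$. Append the block $y_0,\dots,y_L$ that Lemma~\ref{lem:block} gives for $U$. Stop when there are at least $h$ terms, and let $x_1,\dots,x_h$ be the first $h$ of them.

Fix $b$ and consider $\sum_{a<b}w(x_a,x_b)$. Earlier blocks contribute at most $k^4$. By (ii) and \eqref{eq:L}, the block of $x_b$ contributes at most $\sum_{r=1}^L(k2^{-r}+1/\Delta)\le k+1$. Therefore
\[
\sum_{a,b}w(x_a,x_b)\le hk^2+2h(k^4+k+1)\le3k^4h .
\]

By (i), each block lies in a connected subset of $V\setminus X$ with at most $L(\ell+1)+1$ vertices. By (iii) and Lemma~\ref{lem:dist}, the first vertices of consecutive blocks are at distance at most $2(L+1)(\ell+1)+\ell$. So all the blocks can be connected in $H-X$ using at most $3(L+1)(\ell+1)$ vertices per block. By \eqref{eq:L} there are at most $2h/(L+1)$ blocks. The resulting connected set $B$ has at most $6(\ell+1)h\le k^3h$ vertices.
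\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:exp}]
\emph{Step 1: a reserved set.}
Put each vertex in a set $Z$ independently with probability $k^{-16}$. By Chernoff's inequality, a given heavy vertex has fewer than $\Delta/(2k^{17})$ neighbours in $Z$ with probability at most $\exp(-\Delta/(8k^{17}))\le n^{-2}$. By Markov's inequality, $|Z|\le2n/k^{16}$ with probability at least $1/2$. So we can fix $Z$ such that $|Z|\le2n/k^{16}$ and every heavy vertex has at least $\Delta/(2k^{17})$ neighbours in $Z$.

\medskip\noindent
\emph{Step 2: branch sets.}
Let $q=\lfloor n/(k^{19}h)\rfloor$. Since $n/h\ge\sqrt{n\Delta}\ge k^{19}$, we have $q\ge n/(2k^{19}h)$. We construct disjoint connected sets $B_1,\dots,B_q\subseteq V\setminus Z$, each of size at most $k^3h$, and sets $A_i\subseteq N(B_i)\cap Z$ such that
\begin{equation}\label{eq:size}
2h\Delta/k^{39}\le|A_i|\le h\Delta\qquad(1\le i\le q)
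\end{equation}
and
\begin{equation}\label{eq:phi}
\Phi_p:=\sum_{\substack{i,j\le p\\ i\ne j}}|A_i\cap A_j|^2\le18k^4h\Delta^3p\qquad(0\le p\le q).
\end{equation}
By the choice of $q$, inequality \eqref{eq:phi} implies $\Phi_p\le n\Delta^3$.

Suppose that $B_i$ and $A_i$ are constructed for $i\le p$, where $0\le p<q$. Let $X=Z\cup B_1\cup\dots\cup B_p$. Then $|X|\le3n/k^{16}\le n/k^{15}$. For $u,v\in V$, possibly equal, define
\[
K(u,v)=|\{i\le p:u,v\in A_i\}|,\qquad K'(u,v)=\max\{K(u,v)-1,0\}.
\]
Double counting gives
\begin{gather*}
\|K'\|^2\le\sum_{u,v}K(u,v)\bigl(K(u,v)-1\bigr)=\Phi_p\le n\Delta^3,\\
\sum_{u,v}K(u,v)=\sum_{i\le p}|A_i|^2\le qh^2\Delta^2\le nh\Delta^2 .
\end{gather*}
Let $M$ be the adjacency matrix of $H$. Its row sums and its operator norm are at most $\Delta$. Also $\tr M^2=\|M\|^2\le n\Delta$, and so $\|M^2\|^2\le n\Delta^3$. Set
\[
w=\frac13\left(\frac{M^2}{\Delta}+\frac{MKM}{\Delta^3}\right),\qquad
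w'=\frac13\left(\frac{M^2}{\Delta}+\frac{MK'M}{\Delta^3}\right).
\]
These matrices satisfy the hypotheses of Lemma~\ref{lem:energy}:
\begin{itemize}
\item The entries of $K-K'$ are at most $1$, so those of $M(K-K')M$ are at most $\Delta^2$. Thus $w(u,v)\le w'(u,v)+1/(3\Delta)$.
\item We have $\tr(MK'M)=\tr(K'M^2)\le\|K'\|\,\|M^2\|\le n\Delta^3$. Thus $\tr w\le(n+n+n/\Delta)/3\le n$.
\item The entries of $w$ sum to at most $(n\Delta+nh\Delta)/3\le n^2/h$, since $h^2\Delta\le n$.
\item We have $\|MK'M\|\le\Delta^2\|K'\|$. Thus $\|w'\|\le(\|M^2\|+\|K'\|)/(3\Delta)\le\sqrt{n\Delta}$.
\end{itemize}
Let $B_{p+1}$ and $x_1,\dots,x_h$ be given by that lemma. Let $c(v)$ be the number of indices $a$ such that $x_a$ is adjacent to $v$, and put $A_{p+1}=\{z\in Z:c(z)\ge1\}$. Clearly $|A_{p+1}|\le h\Delta$. Moreover,
\[
\sum_{z\in Z}c(z)\ge\frac{h\Delta}{2k^{17}},\qquad\sum_v c(v)^2=\sum_{a,b}M^2(x_a,x_b)\le9k^4h\Delta .
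\]
By Cauchy--Schwarz, $|A_{p+1}|\ge h\Delta/(36k^{38})$, which gives \eqref{eq:size}. Finally,
\begin{align*}
\sum_{i\le p}|A_i\cap A_{p+1}|^2&=\sum_{u,v\in A_{p+1}}K(u,v)\le\sum_{u,v}c(u)K(u,v)c(v)\\
&=\sum_{a,b}(MKM)(x_a,x_b)\le9k^4h\Delta^3 .
\end{align*}
This gives \eqref{eq:phi} for $p+1$ and completes the construction.

\medskip\noindent
\emph{Step 3: attaching the reserved vertices.}
For $z\in Z$, let $g(z)=|\{i:z\in A_i\}|$. As the sets $B_i$ are disjoint, $g(z)\le\Delta$. By \eqref{eq:size},
\[
\sigma:=\sum_{z\in Z}g(z)=\sum_{i\le q}|A_i|\ge n\Delta/k^{58}\ge2n .
\]
Write $\lambda_{ij}=|A_i\cap A_j|$ and $\Lambda=\sum_{i\ne j}\lambda_{ij}=\sum_z g(z)(g(z)-1)$. Then
\[
n\Delta^2\ge\Lambda\ge\frac{\sigma^2}{n}-\sigma\ge\frac{\sigma^2}{2n}\ge\frac{n\Delta^2}{2k^{116}} .
\]
Independently for each $z$ with $g(z)\ge1$, choose uniformly an index $i$ with $z\in A_i$, and add $z$ to $B_i$. The enlarged sets are disjoint and connected, so they are the branch sets of a minor on $q$ vertices. In this minor, $i$ and $j$ are adjacent whenever some vertex of $A_i\cap A_j$ was added to $B_i$. This has probability at least
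\[
1-(1-1/\Delta)^{\lambda_{ij}}\ge1-e^{-\lambda_{ij}/\Delta}\ge\frac{\lambda_{ij}}{\Delta+\lambda_{ij}} .
\]
By Cauchy--Schwarz, the expected degree sum of the minor is at least
\[
\sum_{i\ne j}\frac{\lambda_{ij}}{\Delta+\lambda_{ij}}\ge\frac{\Lambda^2}{\Delta\Lambda+\Phi_q}\ge\frac{\Lambda^2}{2n\Delta^3}\ge\frac{n\Delta}{8k^{232}} .
\]
We have $q\le n/(k^{19}h)$ and $h\ge\frac12\sqrt{n/\Delta}$. So some outcome has average degree at least $h\Delta/(8k^{213})\ge k^{-214}\sqrt{n\Delta}$.
\end{proof}

\section{Components with few edges}

\begin{lemma}\label{lem:halve}
There is an absolute constant $k_1$ such that the following holds for all $k\ge k_1$ and $t\ge3$. Let $G$ be a $K_t$-minor-free graph with $n$ vertices and $m$ edges, where
\[
m\ge k^{430}\max\{t^2\log t,\ n\log n\}.
\]
Then one can delete at most $5n/k$ vertices so that every remaining component has at most $m/2$ edges.
\end{lemma}

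\begin{proof}
Delete the vertices of degree greater than $km/(2n)$; there are at most $4n/k$ of them. Call the remaining graph $H$.

While $e(H)>m/2$ and $H$ is not a $k$-expander, take a partition $V(H)=A\cup S\cup B$ with no edge between $A$ and $B$ and with $|S|<\min\{|A|,|B|\}/k$. Both $A$ and $B$ are nonempty. We may assume $e(H[A])\le e(H[B])$, so that $e(H[A])\le m/2$. Delete $S$, set $A$ aside, and replace $H$ by $H[B]$. The sets put aside are disjoint, so this process deletes at most $n/k$ vertices. If it ends with $e(H)\le m/2$, we are done.

Otherwise it ends with a $k$-expander $H$ with $e(H)>m/2$. Let $n'=|H|$ and let $\Delta$ be the maximum degree of $H$. Then
\[
m<n'\Delta\le km/2<k\,e(H),\qquad\Delta>m/n\ge k^{60}\log n' .
\]
By Proposition~\ref{prop:exp}, $H$ has a minor of average degree at least $k^{-214}\sqrt m\ge kt\sqrt{\log t}$. For large $k_1$ this contradicts (A).
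\end{proof}

We also need the standard recursive use of separators, which goes back to Lipton and Tarjan~\cite{LT}.

\begin{lemma}\label{lem:LT}
Let $G$ be $K_t$-minor-free, let $b$ be either value in \textup{(B)}, and let $\nu\ge1$. Then one can delete at most $8b|G|/\sqrt\nu$ vertices so that every remaining component has at most $\nu$ vertices.
\end{lemma}

\begin{proof}
While some component has $n'>\nu$ vertices, delete from it the set given by (B), and charge $b/\sqrt{n'}$ to each of its $n'$ vertices. The total charge is at least the number of deleted vertices. Each vertex is charged at most $b\nu^{-1/2}\sum_{i\ge0}(3/4)^{i/2}\le8b/\sqrt\nu$.
\end{proof}

\begin{proposition}\label{prop:weak}
There is an absolute constant $C$ such that the following holds for all large $t$. Every $K_t$-minor-free graph $G$ has an induced subgraph on at least $|G|/2$ vertices in which every component has at most $Ct^2\log t$ edges or has average degree at most $\sqrt t$.
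\end{proposition}

\begin{proof}
By Lemma~\ref{lem:LT} with $b=t^{3/2}$, we can delete at most $|G|/4$ vertices so that all components have at most $1024t^3$ vertices.

Suppose that a component has $n$ vertices and $m=xt^2\log t$ edges, where $x>C$ and $2m/n>\sqrt t$. For large $t$ we then have $m\ge t^{1/4}n\log n$. So, if $C$ and $t$ are large, Lemma~\ref{lem:halve} applies to this component with $k=\min\{x,t^{1/4}\}^{1/430}$. Delete the set it provides, and charge
\[
5/k\le5x^{-1/430}+5t^{-1/1720}
\]
to each vertex of the component. Repeat as long as such a component exists.

Consider the successive values of $x$ at which a fixed vertex is charged. Each is at most half the previous one, all exceed $C$, and the first is $O(t^4)$. So there are $O(\log t)$ of them, and the total charge on the vertex is $O(C^{-1/430}+t^{-1/1720}\log t)$. This is at most $1/4$ when $C$ and $t$ are large. Hence at most $|G|/4$ further vertices are deleted.
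\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frag}]
Consider a $K_t$-minor-free graph with $n$ vertices and $m=xt^2\log t$ edges, where $x$ exceeds a large absolute constant. Put $k=x^{1/860}$. We claim that one can delete at most $5n/k$ vertices so that every component has at most $m/2$ edges.

If $m\ge k^{430}n\log n$, this is Lemma~\ref{lem:halve}. Otherwise $n\log n>k^{430}t^2\log t$. This implies $n\ge k^4t^2$, because $k^4t^2\log(k^4t^2)\le k^5t^2\log t$. Delete the at most $2n/k$ vertices of degree greater than $km/n$. Then apply Lemma~\ref{lem:LT} with $b=16t$ and $\nu=(128kt)^2$, which deletes at most $n/k$ further vertices. Every component now has at most $\nu km/n\le2^{14}m/k\le m/2$ edges. This proves the claim.

Starting from $G$, apply the claim to any component with $x>\varepsilon^{-C}$, charge $5x^{-1/860}$ to each of its vertices, and repeat as long as possible. For a fixed vertex, each value of $x$ is at most half the previous one. So its total charge is $O(\varepsilon^{C/860})$. As $\varepsilon\le1/2$, this is at most $\varepsilon$ for a large absolute constant $C$.
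\end{proof}

\section{The upper bounds in Theorems~\ref{thm:main} and~\ref{thm:Ks}}

Fix $s\ge3$, let $t$ be large, and let $G$ be $K_s$-free and $K_t$-minor-free. Take the induced subgraph given by Proposition~\ref{prop:weak}, and let $J$ be a component of it that maximises $r=|J|/\alpha(J)$. A union of independent sets, one from each component, is independent in $G$. Hence
\[
|G|/\alpha(G)\le2r .
\]
If $r\le\sqrt t+1$, both upper bounds hold. So assume $r>\sqrt t+1$. Write $\alpha=\alpha(J)$, and let $d$ be the average degree of $J$. Tur\'an's bound gives $d\ge r-1>\sqrt t$. By Proposition~\ref{prop:weak}, it follows that
\begin{equation}\label{eq:key}
r\alpha d=2e(J)=O(t^2\log t).
\end{equation}

\paragraph{The case $s=3$.}
By (C), $d=\Omega(r\log d)=\Omega(r\log t)$. Neighbourhoods are independent, so $\alpha\ge d$. Now \eqref{eq:key} gives $r^3(\log t)^2=O(t^2\log t)$, that is,
\[
r=O\bigl(t^{2/3}/(\log t)^{1/3}\bigr).
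\]

\paragraph{The case $s\ge4$.}
Here implicit constants depend on $s$. We have $\sqrt t<|J|<R(s,\alpha+1)\le(\alpha+1)^{s-1}$, so $\log\alpha=\Omega(\log t)$. By (C),
\[
r<R(s,\alpha+1)/\alpha=O\bigl((\alpha/\log t)^{s-2}\bigr),
\]
and hence $\alpha=\Omega(r^{1/(s-2)}\log t)$. Since $d\ge r-1$, equation \eqref{eq:key} gives $r^{2+1/(s-2)}=O(t^2)$. Therefore $r=O(t^{(2s-4)/(2s-3)})$, as required. \qed

\begin{remark}
A recent preprint~\cite{OpenAI} extends the first bound in (C) to $K_s$-free graphs, with a constant depending on $s$. Given that result, $d=\Omega(r\log t)$ also holds for $s\ge4$, and the same calculation yields
\[
f_s(t)=O_s\bigl((t^2/\log t)^{(s-2)/(2s-3)}\bigr).
\]
\end{remark}

\section{The lower bounds in Theorems~\ref{thm:main} and~\ref{thm:Ks}}

\paragraph{The case $s=3$.}
We take a random subgraph of the graph in (D), and bound its clique minors by the argument of Bollob\'as, Catlin and Erd\H{o}s~\cite{BCE}.

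Let $\beta$ be as in (D), and fix an admissible constant $C\ge8/\sqrt\beta$. For large $t$, put $n=\lfloor ct^{4/3}(\log t)^{1/3}\rfloor$, and let $p$ and $a$ be as in (D). Since $pn^2/\log n=\Theta(c^{3/2}t^2)$, we can choose the constant $c>0$ so that
\begin{equation}\label{eq:t}
\binom t2\ge\frac{20pn^2}{\log n}.
\end{equation}
Let $\Gamma$ be the $n$-vertex graph given by (D). Averaging over pairs of disjoint $a$-sets gives $e(\Gamma)\le\frac32p\binom n2\le pn^2$. Form $G$ by keeping each edge of $\Gamma$ independently with probability $1/2$. Then $G$ is triangle-free.

We have $pa\ge8\log n$. So the probability that some two disjoint $a$-sets are joined by no edge of $G$ is at most
\[
n^{2a}2^{-pa^2/2}\le n^{(2-4\log2)a}=o(1).
\]
Thus $\alpha(G)<2a$ with probability $1-o(1)$.

Next fix disjoint nonempty vertex sets $V_1,\dots,V_t$; there are at most $(t+1)^n=\exp(O(n\log n))$ choices. By \eqref{eq:t}, at least half of the $\binom t2$ pairs $\{V_i,V_j\}$ are joined by at most $(\log n)/10$ edges of $\Gamma$. Each such pair is joined by no edge of $G$ with probability at least $n^{-1/10}$, and these events are independent. So all pairs are joined in $G$ with probability at most
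\[
\exp\left(-\frac12\binom t2n^{-1/10}\right)=\exp\bigl(-n^{7/5-o(1)}\bigr).
\]
By the union bound, $G$ has no $K_t$ minor with probability $1-o(1)$. Some outcome has both properties, and therefore
\[
f_3(t)\ge\frac n{2a}=\Omega\bigl(\sqrt{n/\log n}\bigr)=\Omega\bigl(t^{2/3}/(\log t)^{1/3}\bigr).
\]
This completes the proof of Theorem~\ref{thm:main}. \qed

\paragraph{The case $s\ge4$.}
Let $a=\lfloor(t-1)^{2/(2s-3)}\rfloor$, and take a $K_s$-free graph $G$ on $R(s,a)-1$ vertices with $\alpha(G)<a$. Each neighbourhood is $K_{s-1}$-free, so every degree is less than $R(s-1,a)\le a^{s-2}$. Hence
\[
2e(G)\le a^{s-1}a^{s-2}\le(t-1)^2<t(t-1),
\]
and $G$ has too few edges to contain a $K_t$ minor. By (E),
\[
f_s(t)\ge|G|/a\ge a^{s-2-o(1)}=t^{1-\frac1{2s-3}-o(1)} .
\]
This completes the proof of Theorem~\ref{thm:Ks}. \qed

\begin{remark}
For fixed $\varepsilon$, the order $t^2\log t$ in Theorem~\ref{thm:frag} is best possible. Indeed, a bound $o(t^2\log t)$ in \eqref{eq:key} would contradict the lower bound in Theorem~\ref{thm:main}. Our argument counts all vertices with equal weight, and it does not settle the corresponding question for the fractional chromatic number \cite[Question~1]{DY}.
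\end{remark}

\begin{thebibliography}{99}\small
\bibitem{AKS} M. Ajtai, J. Koml\'os and E. Szemer\'edi, A note on Ramsey numbers, \emph{J. Combin. Theory Ser. A} 29 (1980), 354--360.
\bibitem{AST} N. Alon, P. Seymour and R. Thomas, A separator theorem for nonplanar graphs, \emph{J. Amer. Math. Soc.} 3 (1990), 801--808.
\bibitem{BCE} B. Bollob\'as, P. A. Catlin and P. Erd\H{o}s, Hadwiger's conjecture is true for almost every graph, \emph{European J. Combin.} 1 (1980), 195--199.
\bibitem{Bradac} D. Brada\v{c}, Off-diagonal Ramsey numbers, arXiv:2605.28793 (2026).
\bibitem{BFS} M. Buci\'c, J. Fox and B. Sudakov, Clique minors in graphs with a forbidden subgraph, \emph{Random Structures Algorithms} 60 (2022); arXiv:2002.11100.
\bibitem{CLS} J. Conroy, H. Le and J. Spalding-Jamieson, $K_h$-minor-free graphs have balanced separators of size $O(h\sqrt n)$, arXiv:2611.00663 (2026).
\bibitem{DM} P. Duchet and H. Meyniel, On Hadwiger's number and the stability number, \emph{Ann. Discrete Math.} 13 (1982), 71--73.
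\bibitem{DY} Z. Dvo\v{r}\'ak and L. Yepremyan, Independence number in triangle-free graphs avoiding a minor, arXiv:1907.12999 (2019).
\bibitem{GW} H. Guo and L. Warnke, Packing nearly optimal Ramsey $R(3,t)$ graphs, \emph{Combinatorica} 40 (2020), 63--103; arXiv:1711.05877.
\bibitem{Kostochka} A. V. Kostochka, Lower bound of the Hadwiger number of graphs by their average degree, \emph{Combinatorica} 4 (1984), 307--316.
\bibitem{KN} M. Krivelevich and R. Nenadov, Complete minors in graphs without sparse cuts, \emph{Int. Math. Res. Not.} (2021).
\bibitem{KS} M. Krivelevich and B. Sudakov, Minors in expanding graphs, \emph{Geom. Funct. Anal.} 19 (2009), 294--331.
\bibitem{KO} D. K\"uhn and D. Osthus, Complete minors in $K_{s,s}$-free graphs, \emph{Combinatorica} 25 (2005), 49--64.
\bibitem{LXZ} C. Li, L. Xu and B. Zhou, Large complete minors from a Cheeger condition, arXiv:2609.15414 (2026).
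\bibitem{LT} R. J. Lipton and R. E. Tarjan, Applications of a planar separator theorem, \emph{SIAM J. Comput.} 9 (1980), 615--627.
\bibitem{MV} S. Mattheus and J. Verstraete, The asymptotics of $r(4,t)$, \emph{Ann. of Math.} 199 (2024), 919--941.
\bibitem{OpenAI} OpenAI, A logarithmic independence bound for clique-free graphs, preprint, github.com/openai/math (2026).
\bibitem{PRS} S. Plotkin, S. Rao and W. D. Smith, Shallow excluded minors and improved graph decompositions, \emph{Proc. 5th ACM--SIAM Symposium on Discrete Algorithms} (1994), 462--470.
\bibitem{Thomason} A. Thomason, An extremal function for contractions of graphs, \emph{Math. Proc. Cambridge Philos. Soc.} 95 (1984), 261--265.
\bibitem{WY} X. Wang and D. Yang, Embedding dense minors via crux, arXiv:2610.39957 (2026).
\end{thebibliography}

\end{document}
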